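\documentclass[a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Bcut}{B_{\mathsf{cut}}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\End}{End}

\title{Partial MDS Codes with Optimal Regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the repair of partial MDS (PMDS) codes with $\mu$ local groups of length $n$, $r$ local parities per group, and $s$ global parities. Holzbaur, Puchinger, Yaakobi, and Wachter-Zeh constructed such codes with global regeneration, using subpacketization about $n^{\mu(n-r)(n-r+s-1)}$, and asked how surviving local parities can be used in a global repair. We show that every scalar PMDS code yields a globally regenerating one over the same field, with subpacketization $s^{\mu(n-r)}$. For fixed $s\geq2$ this is optimal up to a constant factor in the exponent, and two further constructions reduce the exponent. We then determine the optimal repair bandwidth: for $n\geq 2(r+s)$, a single PMDS code meets the cut-set bound for every set of failed nodes and every set of helpers that determines them. For linear repair, this statement is false without a restriction on the parameters.
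\end{abstract}

\section{Introduction}

A distributed storage system has to survive node failures and to replace the failed nodes cheaply. Maximum distance separable (MDS) codes solve the first problem with the least redundancy, but their naive repair downloads the whole file. \emph{Minimum storage regenerating} (MSR) codes \cite{dimakis,cadambe} are MDS codes whose repair traffic meets the cut-set bound. For this, each node is divided into $\ell$ symbols, where $\ell$ is called the \emph{subpacketization}. \emph{Partial MDS} (PMDS), or maximally recoverable, codes \cite{blaum,gopalan} instead reduce the number of nodes involved. Their nodes form $\mu$ groups of size $n$, each group corrects $r$ erasures by itself, and $s$ further erasures can be corrected anywhere.

PMDS codes whose local codes are MSR follow from \cite{rawat}. Their field size was reduced by Holzbaur \emph{et al.} \cite{hpyw}, and Li \emph{et al.} \cite{li} lowered the subpacketization for $s\in\{2,3\}$ by allowing slightly suboptimal bandwidth. These codes do not help once a group has lost more than $r$ nodes. For that case, \cite{hpyw} introduced \emph{globally MSR} PMDS codes, in which deleting any $r$ nodes from each group leaves an MSR code. With $m=n-r$, $N=\mu m$, and a prime power $q_0\geq n-1$, the construction in \cite{hpyw} has
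\begin{equation}\label{eq:old}
\text{field size } q_0^{\mu(m+s-1)},\qquad \ell\approx q_0^{N(m+s-1)}.
\end{equation}
We know of no later improvement. The repair of Tamo--Barg codes beyond their local correction capability is studied in \cite{caiTB}, but in the rack-aware model, where a group may process its data jointly. Here, as in \cite{hpyw}, each helper acts on its own content and all traffic is counted.

A globally MSR repair ignores $r$ nodes in every group, even if they are intact. How to use them was left open in \cite{hpyw}, in particular when $r+1$ nodes of one group fail and all others survive. For MDS codes, Ye and Barg \cite{yb1} gave one code that meets the cut-set bound for all sets of failed nodes and helpers. Our main result is the analogue for PMDS codes.

\subsection{Contributions and Outline}

In Section~\ref{sec:global}, we turn an arbitrary scalar PMDS code into a globally MSR one. Three instances of one construction give
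\begin{equation*}
\ell=s^{N},\qquad \ell=s^{\lceil \mu n/(s+1)\rceil},\qquad \ell\leq(\mathrm{e}s)^{2\lceil N/s\rceil}.
\end{equation*}
The first keeps the field of the scalar code, which can have size $O(\max\{n,\mu\})^{\min\{s,m\}}$. The second equals the subpacketization of the MSR codes of length $\mu n$ in \cite{lwhy}. The third shows that, for every $r$, the exponent is within a factor $O(\log s)$ of the lower bound when $N\geq 2s+2$. The same gap is open for ordinary MSR codes.

In Section~\ref{sec:universal}, we treat arbitrary sets of failed nodes and helpers. We construct one PMDS code that is locally and globally MSR for all numbers of failures and helpers. If $n\geq2(r+s)$, it meets the cut-set bound for \emph{every} repairable pattern (Theorem~\ref{thm:main}). In particular, when $r+1$ nodes of a group fail and $s<m$, the least bandwidth for restoring one of them is
\begin{equation*}
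\Big(\frac{m-1}{s}+\frac{(\mu-1)n}{r+s}\Big)\ell ,
\end{equation*}
compared with $(N-1)\ell/s$ for globally MSR repair. We also give the optimum for restoring all of them.

In Section~\ref{sec:limit}, we show that the restriction on $n$ cannot simply be dropped: for some parameters, no PMDS code with linear repair meets the cut-set bound for all patterns. Section~\ref{sec:discussion} compares the constructions.

\section{Preliminaries}

\subsection{Notation}
We write $[a]=\{1,\dots,a\}$ and $a^+=\max\{a,0\}$. The parameters $\mu,n,r,s$ are \emph{valid} if $\mu\geq2$, $1\leq r<n$, and $1\leq s\leq(\mu-1)m$. We assume this throughout and keep $m=n-r$ and $N=\mu m$. The nodes $[\mu n]$ are partitioned into groups $W_1,\dots,W_\mu$ of size $n$.

An \emph{array code} is a subspace $\cC\subseteq V^{\mu n}$, where $V$ is a vector space of dimension $\ell$ over $\F_q$. It is \emph{scalar} if $\ell=1$. For a set $Z$ of nodes, $\cC(Z)$ is the subcode supported on $Z$, and the \emph{excess} of $Z$ is
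\begin{equation*}
x(Z)=\sum_{i=1}^{\mu}\big(|Z\cap W_i|-r\big)^+ .
\end{equation*}

\subsection{Definitions}

\begin{definition}[PMDS array code]
An array code $\cC$ of dimension $(N-s)\ell$ is \emph{PMDS} if each local code $\cC|_{W_i}$ is an $[n,m]$ MDS array code, and puncturing any sets $E_i\subset W_i$ with $|E_i|=r$, $i\in[\mu]$, leaves an $[N,N-s]$ MDS array code.
\end{definition}

\begin{lemma}\label{lem:support}
A PMDS code has $\dim\cC(Z)=(x(Z)-s)^+\ell$ for all $Z$. Conversely, let $\cC$ be defined by $s\ell$ equations inside a product of $[n,m]$ MDS array codes on the groups. If $\cC(Z)=0$ whenever $x(Z)=s$, then $\cC$ is PMDS.
\end{lemma}
\begin{IEEEproof}
Choose each $E_i$ to contain $Z\cap W_i$ or to be contained in it. By the local MDS property, puncturing identifies $\cC(Z)$ with the subcode of an $[N,N-s]$ MDS code supported on $x(Z)$ positions. This gives the formula.

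Conversely, $\dim\cC\geq(N-s)\ell$, and any $N-s$ nodes outside $\bigcup_iE_i$ determine the codeword. Hence the dimension is exact and the punctured codes are MDS. Since $N-s\geq m$, the code projects onto each local code.
\end{IEEEproof}

A \emph{pattern} $(F,R)$ consists of disjoint sets $F\neq\emptyset$ of failed nodes and $R$ of helpers. It is \emph{repairable} if $c_R$ determines $c_F$ for $c\in\cC$. In a repair scheme, each helper sends a function of its own content, and these messages determine $c_F$. The \emph{bandwidth} is their total length in symbols of $\F_q$. In a \emph{linear} scheme, helper $j$ sends $c_j$ modulo a subspace of $V$. Such a scheme works if and only if $c_F=0$ for every codeword whose messages are all zero. It has \emph{optimal access} if it meets the relevant bandwidth bound and the helpers send only stored coordinates.

\begin{definition}[Locally and globally MSR \cite{hpyw}]
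An $[n',k']$ MDS array code is \emph{$(h,d)$-MSR} if any $h$ nodes can be repaired from any $d\geq k'$ others with bandwidth $hd\ell/(h+d-k')$. It is \emph{MSR} if this holds for $h=1$ and $d=n'-1$. A PMDS code is \emph{locally} $(h,d)$-MSR if its local codes are $(h,d)$-MSR. It is \emph{globally} $(h,d)$-MSR (or globally MSR) if all its punctured $[N,N-s]$ codes have the respective property.
\end{definition}

\subsection{Known Results}
For every prime power $q_0\geq\max\{n,\mu+1\}$, there is a scalar PMDS code over a field of size $q_0^{\min\{s,m\}}$ \cite{gg}; see also \cite{mpk,caiMR}. A scalar PMDS code remains PMDS over any extension field.

For $s\geq2$, an $[N,N-s]$ MSR code with linear repair satisfies \cite{ag,bvk}
\begin{equation}\label{eq:ag}
\ln\ell\geq\frac{(N-s-1)(s-1)}{2s^2},
\end{equation}
and with optimal access it satisfies \cite{bvk}
\begin{equation}\label{eq:bvk}
\ell\geq\min\big\{s^{\lceil (N-1)/s\rceil},\,s^{N-s-1}\big\}.
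\end{equation}
By puncturing, both bounds apply to globally MSR PMDS codes.

\section{Globally MSR PMDS Codes with Small Subpacketization}\label{sec:global}

In this section $s\geq2$, since for $s=1$ every scalar PMDS code is globally MSR.

\subsection{A General Code Construction}

Fix a scalar PMDS code over $\F_q$ with local codes $\cL_1,\dots,\cL_\mu$. Write it as the kernel of a linear map
\begin{equation*}
\eta:\cL=\cL_1\oplus\dots\oplus\cL_\mu\longrightarrow\F_q^s .
\end{equation*}
If $x(Z)=s$, then $\eta$ is bijective on $\cL(Z)$. For each $i$, choose a set $Z_i$ of excess $s-1$ disjoint from $W_i$, and a basis $p_{i,1},\dots,p_{i,s-1}$ of $\eta(\cL(Z_i))$. Then, for every $w\in\cL_i$ of weight $r+1$,
\begin{equation}\label{eq:basis}
\eta(w),p_{i,1},\dots,p_{i,s-1}\ \text{ is a basis of }\F_q^s .
\end{equation}

The next definition adapts the MSR subspace families of \cite{wtb,ag}. The operators are indexed by the words of $\cL$ rather than by the nodes, which lets $\ell$ depend on $N$ rather than on $\mu n$.

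\begin{definition}[Repair system]
A \emph{repair system} on $V$ consists of subspaces $K_f\subset V$ of codimension $\ell/s$, $f\in[\mu n]$, and linear maps $T_1,\dots,T_{s-1}:\cL\to\End(V)$ such that, for all $w\in\cL$ and all $f$:
\begin{itemize}
\item[(R1)] if $w_f=0$, then $T_t(w)K_f\subseteq K_f$ for all $t$;
\item[(R2)] if $w_f\neq0$, $v\in K_f$, and $T_t(w)v\in K_f$ for all $t$, then $v=0$.
\end{itemize}
\end{definition}

\begin{construction}\label{con:global}
Given a repair system and $\theta\in\F_q^*$, let $\cC_\theta$ be the kernel of the linear map $\eta_\theta:\cL\otimes V\to\F_q^s\otimes V$ defined for $w\in\cL_i$ and $v\in V$ by
\begin{equation*}
\eta_\theta(w\otimes v)=\eta(w)\otimes v+\theta\sum_{t=1}^{s-1}p_{i,t}\otimes T_t(w)v .
\end{equation*}
\end{construction}

For $x(Z)=s$, let $D_Z(\theta)$ be the determinant of $\eta_\theta$ on $\cL(Z)\otimes V$. It is a polynomial of degree at most $s\ell$, and $D_Z(0)\neq0$.

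\begin{lemma}\label{lem:general}
If $D_Z(\theta)\neq0$ for all $Z$ of excess $s$, then $\cC_\theta$ is a globally MSR PMDS code. To repair node $f$, each helper $j$ sends $c_j$ modulo $K_f$.
\end{lemma}
\begin{IEEEproof}
The code is PMDS by Lemma~\ref{lem:support}. Puncture $E_1,\dots,E_\mu$, let $f\in W_i\setminus E_i$, and let $c$ be a codeword whose $N-1$ helper symbols lie in $K_f$. Put $v=c_f$, and let $w\in\cL_i$ have support $E_i\cup\{f\}$ and $w_f=1$.

The word $c'=c-w\otimes v$ vanishes at $f$, and its symbols lie in $K_f$ on an information set of $\cL$. Hence $c'$ is a sum of terms $w'\otimes v'$ with $w'$ in a single local code, $w'_f=0$, and $v'\in K_f$. By (R1), $\eta_\theta(w\otimes v)=-\eta_\theta(c')\in\F_q^s\otimes K_f$. By \eqref{eq:basis}, the vector $v$ and all $T_t(w)v$ lie in $K_f$. Now (R2) gives $v=0$.
\end{IEEEproof}

\subsection{Construction~\ref{con:global} over the Field of the Scalar Code}

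We use sums of exterior powers tensored with tensor powers. Such spaces were used by Duursma, Li, and Wang \cite{dlw} to obtain the parameters of cascade codes \cite{cascade}, whose subpacketization is independent of the length.

\begin{theorem}\label{thm:samefield}
If a scalar PMDS code exists over $\F_q$, then a globally MSR PMDS code with the same parameters and $\ell=s^N$ exists over $\F_q$.
\end{theorem}
\begin{IEEEproof}
Let $Q=\F_q^{s-1}$ and $\cH_f=\{w\in\cL:w_f=0\}$, and put
\begin{align*}
V&=\bigoplus_{a=0}^{N}\Lambda^a\cL\otimes Q^{\otimes(N-a)},\\
K_f&=\bigoplus_{a=0}^{N-1}\Lambda^a\cH_f\otimes Q^{\otimes(N-a)} .
\end{align*}
By the binomial theorem, the dimensions are $s^N$ and $(s-1)s^{N-1}$. Let $\pi_t:Q^{\otimes b}\to Q^{\otimes(b-1)}$ apply the $t$-th coordinate functional to the first factor. Define $T_t(w)(\omega\otimes u)=(w\wedge\omega)\otimes\pi_t(u)$ for $a<N$, and $T_t(w)=0$ on the summand $a=N$.

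Property (R1) is immediate. If $w\notin\cH_f$, then $\omega\mapsto w\wedge\omega$ embeds $\Lambda^a\cH_f$ in $\Lambda^{a+1}\cL/\Lambda^{a+1}\cH_f$. Since $\pi_1,\dots,\pi_{s-1}$ have no common kernel, (R2) follows.

Every $T_t(w)$ raises $a$ by one. Thus $\eta_\theta$ is block triangular with respect to $a$, and $D_Z(\theta)=D_Z(0)\neq0$. Apply Lemma~\ref{lem:general} with $\theta=1$.
\end{IEEEproof}

\subsection{Construction~\ref{con:global} using MSR Subspace Families}

Here we use the subspaces of Wang, Tamo, and Bruck \cite{wtb}, with operators having two eigenvalues as in \cite{ag}.

\begin{theorem}\label{thm:tensor}
Let a scalar PMDS code exist over $\F_q$, where $q>s(s\mu n)^{s(r+1)}+1$. Then there is a globally MSR PMDS code over $\F_q$ with $\ell=s^{\lceil\mu n/(s+1)\rceil}$, and one with optimal access and $\ell=s^{\lceil\mu n/s\rceil}$.
\end{theorem}
\begin{IEEEproof}
Let $\phi_1,\dots,\phi_s$ be the coordinate functionals on $\F_q^s$, and $\phi_0=-\sum_{a\geq1}\phi_a$. Any $s$ of these form a basis. Let $V$ be a tensor product of $\lceil\mu n/(s+1)\rceil$ copies of $\F_q^s$. Assign to the nodes distinct pairs, each consisting of a tensor factor and an index $a\in\{0,\dots,s\}$.

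Let node $f$ have index $a$, and list the other indices as $b_1,\dots,b_s$. Let $K_f$ be the kernel of $\phi_a$ applied to the factor of $f$. Let $\Pi_{f,t}$ act on that factor by $\phi_{b_t}\Pi_{f,t}=\phi_{b_t}$ and $\phi_{b_{t'}}\Pi_{f,t}=0$ for $t'\neq t$. Put $T_t(w)=\sum_jw_j\Pi_{j,t}$.

For $j\neq f$, the operator $\Pi_{j,t}$ preserves $K_f$, whether or not $j$ and $f$ share a factor. This gives (R1). As $\phi_a\Pi_{f,t}=-\phi_{b_t}$, a vector $v$ as in (R2) is killed by $\phi_a,\phi_{b_1},\dots,\phi_{b_{s-1}}$, so it is zero. If we use only the indices $a\geq1$, we need $\lceil\mu n/s\rceil$ factors, and the helpers send stored coordinates.

The space $\cL(Z)$ depends only on the groups in which $Z$ has more than $r$ nodes. Hence it suffices to consider sets with $|Z|\leq s(r+1)$, of which there are at most $(\mu n)^{s(r+1)}$. For such a set, the operators $T_t(w)$, $w\in\cL(Z)$, act on at most $s(r+1)$ factors. So $D_Z$ is, up to a constant, a power of a polynomial of degree at most $s^{s(r+1)+1}$. By the bound on $q$, some $\theta\neq0$ is a root of no $D_Z$.
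\end{IEEEproof}

\subsection{Construction~\ref{con:global} using a Single Exterior Power}

Theorem~\ref{thm:tensor} deteriorates when $r$ is close to $n$. The next system avoids this. A single symmetric or exterior power also underlies the MSR codes of \cite{dw,wang26}. We add a second factor, which makes the required injectivity easy to prove for all parameters.

\begin{theorem}\label{thm:exterior}
Let $k=\lceil N/s\rceil$ and $\ell=\binom{sk}{k}^2/s\leq(\mathrm{e}s)^{2k}$. Let a scalar PMDS code exist over a field $\F_q$ of characteristic greater than $k$, where $q>s\ell\,2^{\mu n}+1$. Then there is a globally MSR PMDS code over $\F_q$ with subpacketization $\ell$.
\end{theorem}
\begin{IEEEproof}
Embed $\cL$ in a space $X$ of dimension $sk$. Extend each functional $w\mapsto w_f$ to $X$, and let $\cH_f$ be its kernel. As $q>\mu n$, some $w_*\in X$ lies in no $\cH_f$. Let $\bar X=X/\langle w_*\rangle$, so that each $\cH_f$ maps isomorphically onto $\bar X$. Put
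\begin{equation*}
V=\Lambda^kX\otimes\Lambda^{k-1}\bar X,\qquad K_f=\Lambda^k\cH_f\otimes\Lambda^{k-1}\bar X .
\end{equation*}
Then $\dim V=\ell$, and $K_f$ has codimension $\ell/s$. Since $\binom{sk-1}{k}=(s-1)\binom{sk-1}{k-1}$, we can fix an isomorphism $(\pi_1,\dots,\pi_{s-1}):\Lambda^k\bar X\to(\Lambda^{k-1}\bar X)^{s-1}$. Let $\Delta:V\to\Lambda^{k-1}X\otimes\Lambda^k\bar X$ send $(u_1\wedge\dots\wedge u_k)\otimes\omega$ to
\begin{equation*}
\sum_{a=1}^k(-1)^{k-a}(u_1\wedge\dots\widehat{u_a}\dots\wedge u_k)\otimes(\bar u_a\wedge\omega),
\end{equation*}
and put $T_t(w)=\big((w\wedge\cdot\,)\otimes\pi_t\big)\Delta$. We have $\Delta K_f\subseteq\Lambda^{k-1}\cH_f\otimes\Lambda^k\bar X$, which gives (R1). As in Theorem~\ref{thm:samefield}, a vector $v$ as in (R2) satisfies $\Delta v=0$.

To see that $v=0$, we use the standard $\mathfrak{sl}_2$ argument. Identify $K_f$ with the part of bidegree $(k,k-1)$ in $\Lambda(\cH_f\oplus\cH_f)$. Then $\Delta$ is the derivation induced by $(u,u')\mapsto(0,u)$. Let $\nabla$ be the derivation induced by $(u,u')\mapsto(u',0)$. On bidegree $(a,b)$, the commutator $\nabla\Delta-\Delta\nabla$ is multiplication by $a-b$. By induction, $\Delta v=0$ implies $\Delta\nabla^jv=-j^2\nabla^{j-1}v$. We have $\nabla^kv=0$, and $1,\dots,k$ are nonzero in $\F_q$. Taking $j=k,\dots,1$ gives $v=0$.

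Finally, the polynomials $D_Z$ have at most $s\ell\,2^{\mu n}$ roots in total, so Lemma~\ref{lem:general} applies for some $\theta\neq0$.
\end{IEEEproof}

Together with \eqref{eq:ag}, these theorems give the following.

\begin{corollary}\label{cor:sub}
Let $\ell^*$ be the least subpacketization of a globally MSR PMDS code with linear repair, over any finite field. For all valid parameters with $s\geq2$,
\begin{equation*}
\frac{(N-s-1)(s-1)}{2s^2}\leq\ln\ell^*\leq2\Big\lceil\frac Ns\Big\rceil(1+\ln s).
\end{equation*}
In particular, $\ell^*=2^{\Theta(\mu(n-r))}$ for fixed $s$, uniformly in $r$.
\end{corollary}

\section{PMDS Codes with Optimal Repair of All Patterns}\label{sec:universal}

For a pattern $(F,R)$, let $U$ be the set of \emph{idle} nodes, which are neither repaired nor used. Let $h_i$, $d_i$, and $u_i$ be the numbers of failed, helping, and idle nodes in $W_i$. After the idle nodes are eliminated, there remain
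\begin{equation*}
\rho_i=(r-u_i)^+\qquad\text{and}\qquad s'=(s-x(U))^+
\end{equation*}
local checks in group $i$ and global checks, respectively. Since $x(U\cup F)=x(U)+\sum_i(h_i-\rho_i)^+$, Lemma~\ref{lem:support} shows that the pattern is repairable if and only if
\begin{equation}\label{eq:repairable}
\sum_i(h_i-\rho_i)^+\leq s'.
\end{equation}
For a repairable pattern, let $B(F,R)$ be the minimum of $\sum_id_i\beta_i$ over all $\beta\in[0,1]^\mu$ with
\begin{equation}\label{eq:lp}
(\rho_j+s')\beta_j\geq h_j+\sum_{i\neq j}(h_i-\rho_i\beta_i)^+\quad\forall\,j\in[\mu].
\end{equation}
By \eqref{eq:repairable}, the all-one vector is feasible. Think of $\beta_i$ as the fraction of its content that a helper in $W_i$ sends. Then $(h_i-\rho_i\beta_i)^+$ is the part of the loss in $W_i$ that its local checks cannot restore.

\subsection{The Cut-Set Bound}

Let $\Bcut(F,R)$ be the minimum of $\sum_{j\in R}b_j$ over all $b\in[0,1]^R$ such that, for every $T\subseteq R$,
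\begin{equation}\label{eq:cut}
\sum_{j\in T}b_j\geq\big(x(U\cup F\cup T)-s\big)^+-\big(x(U\cup T)-s\big)^+ .
\end{equation}

\begin{lemma}\label{lem:cut}
In any PMDS code, every repair scheme for $(F,R)$, linear or not, has bandwidth at least $\Bcut(F,R)\,\ell$. Moreover, $\Bcut(F,R)\geq B(F,R)$ if
\begin{equation}\label{eq:enough}
d_j\geq\rho_j+s'\quad\text{for all }j\in[\mu].
\end{equation}
If $n\geq2(r+s)$, then every repairable pattern satisfies \eqref{eq:enough}.
\end{lemma}
\begin{IEEEproof}
Let helper $j$ send $b_j\ell$ symbols. We may assume $b_j\leq1$, since it could send its content instead. On the subcode $\cC(U\cup F\cup T)$, the helpers outside $T$ send constants, so the messages from $T$ determine $c_F$. The kernel of $c\mapsto c_F$ on this subcode is $\cC(U\cup T)$. Thus Lemma~\ref{lem:support} gives \eqref{eq:cut}.

Next let $b$ satisfy \eqref{eq:cut}, and let $\beta_i$ be its average over the helpers in $W_i$, or $0$ if there are none. Fix $j$ and let $I=\{i\neq j:h_i>\rho_i\beta_i\}$. By \eqref{eq:enough}, we can form $T$ from the $\rho_j+s'$ helpers with the smallest $b$-values in $W_j$ and the $\rho_i$ helpers with the smallest $b$-values in each $W_i$, $i\in I$. Then $x(U\cup T)=x(U)+s'\geq s$, and $U\cup T$ has at least $r$ nodes in each of these groups. So \eqref{eq:cut} yields
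\begin{equation*}
(\rho_j+s')\beta_j+\sum_{i\in I}\rho_i\beta_i\geq h_j+\sum_{i\in I}h_i,
\end{equation*}
which is \eqref{eq:lp}.

Finally let $n\geq2(r+s)$. If $u_j\leq r$, then $h_j\leq r+s$ by \eqref{eq:repairable}, and $d_j-\rho_j=m-h_j\geq s$. If $u_j>r$, then $\rho_j=0$ and we may assume $s'>0$. Then $u_j\leq r+s-s'$ and $h_j\leq s'$, so $d_j\geq n-r-s\geq s$.
\end{IEEEproof}

\subsection{The Code}

We work over the algebraic closure $\F$ of $\F_2$. There are finitely many patterns, so the code and all repair schemes will be defined over a finite subfield. Rank conditions do not change under this descent.

A matrix of \emph{PMDS shape} has $\mu n$ columns, $r$ local rows supported on each group, and $s$ global rows. It has $D=\mu n(r+s)$ free entries. Fix such a matrix $H$ over $\F$ that is \emph{generic}. This means that finitely many nonzero rational functions of its entries, named below, are defined and nonzero at $H$. Put
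\begin{equation*}
L_0=\lcm(1,\dots,r),\qquad M=L_0\lcm(1,\dots,\mu r+s),
\end{equation*}
and let $P$ be the least power of two with $P\geq L_0(\mu r+s)$.

\begin{construction}\label{con:universal}
Let
\begin{equation*}
\cA=\F[\epsilon_1,\dots,\epsilon_D,y,z]\big/(\epsilon_1^P,\dots,\epsilon_D^P,y^P,z^P).
\end{equation*}
Obtain $\bH$ from $H$ by adding a different $\epsilon_\nu$ to each free entry. Put $V=\cA\otimes\F^M\otimes\F^M$ and $\cC=\{c\in V^{\mu n}:\bH c=0\}$.
\end{construction}

The ring $\cA$ is local, and its maximal ideal $\fm$ is generated by the variables. A square submatrix of $\bH$ is therefore invertible whenever the corresponding submatrix of $H$ is. We require $H$ to be nonsingular on every square submatrix whose free positions contain a perfect matching. This covers the $r\times r$ minors of the local blocks, and the maximal minors on $r$ columns from each group plus any $s$ others. By Lemma~\ref{lem:support}, $\cC$ is PMDS.

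The variables $y,z$ do not occur in $\bH$. We introduce them separately for each pattern by a change of coordinates. Call elements of $\cA$ \emph{independent} if their classes in $\cA/(\F+\fm^2)$ are linearly independent.

\begin{lemma}\label{lem:coord}
If $a_1,\dots,a_k,y,z$ are independent, then there is a local subalgebra $\cB\subset\cA$ containing $a_1,\dots,a_k$ such that
\begin{equation*}
\cA=\cB\otimes\F[y]/(y^P)\otimes\F[z]/(z^P).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Subtract the constant terms from the $a_i$ and extend to elements $t_1,\dots,t_D,y,z$ of $\fm$ that form a basis of $\fm/\fm^2$. These generate $\cA$, because $\fm$ is nilpotent. The $P$-th power map is additive in characteristic two, so it vanishes on $\fm$. Hence $\cA$ is a quotient of $\F[t_1,\dots,t_D,y,z]$ modulo the $P$-th powers of the variables. Both algebras have dimension $P^{D+2}$, so they are equal. Let $\cB$ be generated by $t_1,\dots,t_D$.
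\end{IEEEproof}

The subalgebra $\cB$ will play the role of the subfield over which the helpers are defined in the repair schemes of Tamo, Ye, and Barg \cite{tyb}. Lemma~\ref{lem:coord} provides one for every choice of coordinates, so the schemes for different patterns do not interfere with each other.

\subsection{Nilpotent Perturbations}

Let $V_y=\F[y]/(y^P)\otimes\F^M$, and define $V_z$ likewise. We use the following case of the Gerstenhaber--Hesselink theorem \cite{hesselink}: every $PM\times PM$ matrix $Y$ with $Y^P=0$ lies in the Zariski closure of the set of nilpotent matrices with $M$ Jordan blocks of size $P$.

\begin{lemma}\label{lem:core}
Let $L\leq P$ divide $M$. Let $\xi$ be a matrix over $\F$ with $h$ columns and rows $\xi_u$. Let $S_0,\dots,S_{L-1}$ be sets of rows, each of rank $h$, and let row $u$ lie in exactly $b_u$ of them. Then there are polynomials $g_u$ with $g_u(0)=1$ and subspaces
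\begin{equation*}
V_y=K(0)\supset K(1/L)\supset\dots\supset K(1)=0,
\end{equation*}
where $K(\lambda)$ has codimension $\lambda\dim V_y$, such that the following map on $V_y^h$ is injective:
\begin{equation}\label{eq:core}
v\longmapsto\big(g_u(y)\,\xi_uv\bmod K(b_u/L)\big)_u .
\end{equation}
\end{lemma}
\begin{IEEEproof}
We first replace $V_y$ by $\F^L$ and $y$ by the shift $(v_0,\dots,v_{L-1})\mapsto(v_1,\dots,v_{L-1},0)$. Let $K(b/L)$ be given by $v_0=\dots=v_{b-1}=0$, and write $g_u=\sum_{k<L}g_{u,k}y^k$. The kernel of \eqref{eq:core} consists of the $v_0,\dots,v_{L-1}\in\F^h$ with
\begin{equation}\label{eq:toeplitz}
\sum_{k=0}^{L-1-e}g_{u,k}\,\xi_uv_{e+k}=0\qquad\text{for all }u\text{ and }0\leq e<b_u .
\end{equation}
List the indices of the sets containing $u$ in increasing order as $e+k_u(e)$, $0\leq e<b_u$. Then $k_u$ is nonnegative and nondecreasing. Put $n_u(k)=|\{e:k_u(e)\leq k\}|$, so that $k\geq k_u(e)$ if and only if $e<n_u(k)$. Define
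\begin{equation*}
w_u(0)=0,\qquad w_u(k+1)=w_u(k)+2k+2n_u(k).
\end{equation*}
For $\zeta\in\F^*$, take $g_{u,k}=\zeta^{w_u(k)}$ and substitute $v_i=\zeta^{-i^2}v_i'$. The $k$-th term of \eqref{eq:toeplitz} then has exponent $w_u(k)-(e+k)^2$. From $k$ to $k+1$ this exponent changes by $2(n_u(k)-e)-1$, which is negative for $k<k_u(e)$ and positive otherwise. So it has a unique minimum at $k=k_u(e)$.

Divide each equation by its lowest power of $\zeta$. The resulting system is polynomial in $\zeta$. At $\zeta=0$ it reads $\xi_uv'_i=0$ for all $i$ and all $u\in S_i$, which forces $v'=0$. Hence \eqref{eq:core} is injective for all but finitely many $\zeta$. Fix such a $\zeta\neq0$.

The direct sum of $PM/L$ copies gives a matrix $Y_0$ on $\F^{PM}$ with $Y_0^P=0$, and a chain of subspaces, for which \eqref{eq:core} is injective. With the $g_u$ and the chain fixed, injectivity is a Zariski-open condition on the matrix. It therefore also holds for some matrix with $M$ Jordan blocks of size $P$. Such a matrix is similar to $y$ acting on $V_y$, and we transport the chain by the similarity.
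\end{IEEEproof}

The next lemma lets a group use its spare local checks to deliver its contribution to the global checks. We add functions of that contribution to the local checks, in the spirit of piggybacking \cite{piggy}.

\begin{lemma}\label{lem:deliver}
Let $1\leq\rho\leq r$ and $1\leq s'\leq s$. There are a $\rho\times s'$ matrix $\Theta$ over $\F[z]/(z^P)$ with $\Theta(0)=0$, and a subspace $K'\subset V_z$ of codimension $\frac{s'}{\rho+s'}\dim V_z$, such that $\tau\in(K')^{s'}$ and $\Theta\tau\in(K')^{\rho}$ imply $\tau=0$.
\end{lemma}
\begin{IEEEproof}
Let $\xi$ consist of the $s'\times s'$ identity on top of a $\rho\times s'$ matrix $\Gamma$, with any $s'$ rows of $\xi$ linearly independent. Apply Lemma~\ref{lem:core} in the variable $z$, with $L=\rho+s'$ and the $L$ cyclic intervals of $s'$ rows. Put $K'=K(s'/L)$ and $\Theta_{u,t}=\Gamma_{u,t}(g_{s'+u}/g_t-1)$. Given $\tau$ as in the statement, let $v_t=g_t^{-1}\tau_t$. Then $g_tv_t\in K'$ and $g_{s'+u}(\Gamma v)_u=(\Theta\tau+\Gamma\tau)_u\in K'$. Hence $v=0$.
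\end{IEEEproof}

\subsection{Download Rates}

Fix a repairable pattern. The local checks of group $j$ will be used on a fraction $\lambda_j$ of $V$, and the global checks on a fraction $\alpha$.

\begin{lemma}\label{lem:rates}
There are $\alpha,\lambda_1,\dots,\lambda_\mu\in[0,1]$ and a division of the groups into types I and II with the following properties.
\begin{itemize}
\item[(a)] $\delta_j:=h_j-\rho_j\lambda_j\geq0$ for all $j$, and $\sum_j\delta_j=s'\alpha$.
\item[(b)] For type I, $\lambda_j\geq\alpha$. For type II, $\rho_j,s'>0$, $\delta_j=0$, and $\lambda_j\leq\alpha$.
\item[(c)] $\displaystyle\sum_{\text{type I}}d_j\lambda_j+\sum_{\text{type II}}d_j\frac{h_j+s'\alpha}{\rho_j+s'}\leq B(F,R)$.
\item[(d)] $\alpha$ and all $\lambda_j$ are multiples of $1/L$ for some $L\leq P$ dividing $M$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Let $\beta$ be optimal in \eqref{eq:lp}. Put $\lambda_j=\beta_j$ if $\rho_j\beta_j\leq h_j$, and $\lambda_j=h_j/\rho_j$ otherwise. Then $\delta_j=(h_j-\rho_j\beta_j)^+$. With $\gamma=\sum_j\delta_j$, inequality \eqref{eq:lp} reads $s'\beta_j\geq\gamma$ in the first case and $(\rho_j+s')\beta_j\geq h_j+\gamma$ in the second.

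If $\gamma=0$, put $\alpha=0$. If $\gamma>0$, the first case occurs, so $s'\geq\gamma$, and we put $\alpha=\gamma/s'$. Give group $j$ type I if $\lambda_j\geq\alpha$, and type II otherwise. Groups of type II fall in the second case, and (a)--(c) follow.

Keeping the types fixed, (a) and (b) define a polytope of points $(\alpha,\lambda)\in[0,1]^{\mu+1}$. Move to a vertex that minimizes the left side of (c). Apart from $\sum_j\delta_j=s'\alpha$, each tight constraint either says $\lambda_j=\alpha$ or sets a variable to a multiple of $1/L_0$. At a vertex, these constraints leave at most one class of equal variables undetermined. Its value is then fixed by the remaining equation, in which it has an integer coefficient $\kappa$ with $1\leq\kappa\leq\mu r+s$. Take $L=\kappa L_0$, with $\kappa=1$ if there is no such class.
\end{IEEEproof}

\begin{lemma}\label{lem:sets}
Consider $\rho_j$ local rows for each group $j$, and $s'$ global rows. There are sets $S_0,\dots,S_{L-1}$ of rows and integers $0\leq e_j(i)\leq h_j$, zero for type II, such that $S_i$ consists of $h_j-e_j(i)$ local rows of each group $j$ and $\sum_je_j(i)$ global rows. Each local row of group $j$ lies in $L\lambda_j$ sets, and each global row lies in $L\alpha$ sets.
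\end{lemma}
\begin{IEEEproof}
Deal $L\delta_1$ tokens of group $1$, then $L\delta_2$ tokens of group $2$, and so on, to the indices $0,\dots,L-1$ in one continuing cyclic order. Let $e_j(i)$ count the tokens of group $j$ at index $i$. Then $\lfloor\delta_j\rfloor\leq e_j(i)\leq\lceil\delta_j\rceil$ and $\sum_je_j(i)\leq\lceil s'\alpha\rceil\leq s'$. In particular, $0\leq h_j-e_j(i)\leq\lceil\rho_j\lambda_j\rceil\leq\rho_j$.

For $i=0,1,\dots$, put into $S_i$ the next $h_j-e_j(i)$ local rows of group $j$ in cyclic order. These rows are distinct. The total number of selections is $\rho_jL\lambda_j$, so each row is used $L\lambda_j$ times. Treat the global rows in the same way.
\end{IEEEproof}

\subsection{Optimal Repair}

\begin{theorem}\label{thm:main}
For all valid parameters, Construction~\ref{con:universal} gives a PMDS code over a finite field, with
\begin{equation*}
\log\ell=O\big(\mu n(r+s)(r+\log(\mu s))\big),
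\end{equation*}
in which every repairable pattern $(F,R)$ has a linear repair scheme of bandwidth at most $B(F,R)\,\ell$. Moreover:
\begin{itemize}
\item[(i)] The code is locally and globally $(h,d)$-MSR for all admissible $h$ and $d$ simultaneously.
\item[(ii)] For every repairable pattern satisfying \eqref{eq:enough}, we have $B=\Bcut$, and the scheme meets the cut-set bound. If $n\geq2(r+s)$, this holds for all repairable patterns.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
We have $\ell=M^2P^{D+2}$, and the estimate follows from $\lcm(1,\dots,a)=2^{O(a)}$. Fix a repairable pattern and the data of Lemmas~\ref{lem:rates} and~\ref{lem:sets}.

\emph{Eliminating the idle nodes.} Process the idle columns of $\bH$ one at a time. Pivot on a remaining local row of the column's group if there is one, and otherwise on a remaining global row. Clear the column in the other rows, and delete the pivot row and the column. If there is no such row, the column is zero and we delete it. The result is a matrix $\bH'$ on $F\cup R$ with $\rho_j$ local rows for group $j$ and $s'$ global rows, and $\bH'c_{F\cup R}=0$ for all $c\in\cC$.

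In each step the shape is preserved, and each surviving entry changes by a rational function of the entries deleted in that step. This has two consequences. First, the constant terms of the surviving free entries remain algebraically independent as functions of $H$. So for generic $H$ all pivots are units, and the constant part $H'$ of $\bH'$ is nonsingular on every square submatrix whose free positions contain a perfect matching. Second, the free entries of $\bH'$ together with $y,z$ are independent in $\cA$.

\emph{Choosing the perturbations.} Let $\xi$ be the restriction of $H'$ to the columns $F$, with the global rows set to zero in the groups of type II. Then $\xi$ is block diagonal, with one block for each group of type II and one block for all groups of type I together. Each $S_i$ selects a square submatrix of every block. This submatrix has a perfect matching: match the chosen local rows within their groups, and the global rows to the remaining columns. Hence each $S_i$ has rank $|F|$. Lemma~\ref{lem:core} gives polynomials $g_u$ and a chain $K(\cdot)$ for which \eqref{eq:core} is injective, and thus injective on every block. For each group $j$ of type II, take $\Theta_j$ and $K'_j$ from Lemma~\ref{lem:deliver} with $\rho=\rho_j$.

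\emph{Changing coordinates.} For a matrix $\bG$ over $\cA$ with the shape of $\bH'$, define $\Phi(\bG)$ in two steps.
\begin{enumerate}
\item In every row $u$, multiply the entries in the columns $F$ by $g_u(y)$.
\item For each group $j$ of type II, add to its local rows $\Theta_j$ times the global rows restricted to $W_j$.
\end{enumerate}
Both steps are invertible and are the identity modulo $(y,z)$. So $\bH'=\Phi(\bG)$ for some $\bG\equiv\bH'\pmod{(y,z)}$. The free entries of $\bG$ together with $y,z$ are again independent. By Lemma~\ref{lem:coord}, they lie in a subalgebra $\cB$ with
\begin{equation*}
V=\cB\otimes V_y\otimes V_z .
\end{equation*}
Put $\cB'=\cB\otimes\F[z]/(z^P)$ and $\widehat K(\lambda)=\cB\otimes K(\lambda)\otimes V_z$. The entries of $\bH'$ in the helper columns lie in $\cB'$, so they preserve every $\widehat K(\lambda)$. The spaces $V$ and $V/\widehat K(\lambda)$ are free over the local ring $\cB'$. We will use the following fact.
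\begin{itemize}
\item[$(*)$] A $\cB'$-linear map between finite free modules that is injective modulo the maximal ideal is injective.
\end{itemize}
Indeed, one of its maximal minors is a unit.

\emph{The downloads.} A helper in $W_j$ sends its content modulo $\cB\otimes J_j$, where
\begin{equation*}
J_j=\begin{cases}K(\lambda_j)\otimes V_z&\text{for type I},\\ K(\alpha)\otimes V_z+K(\lambda_j)\otimes K'_j&\text{for type II}.\end{cases}
\end{equation*}
The fraction sent is $\lambda_j$ for type I. For type II it is
\begin{equation*}
\lambda_j+(\alpha-\lambda_j)\frac{s'}{\rho_j+s'}=\frac{h_j+s'\alpha}{\rho_j+s'} .
\end{equation*}
By Lemma~\ref{lem:rates}(c), the bandwidth is at most $B(F,R)\,\ell$. Let $c$ be a codeword whose messages are all zero. We show in three steps that $c_F=0$.

\emph{Step 1: failed nodes of type II.} Let $j$ have type II. Its helper symbols lie in $\widehat K(\lambda_j)$. Modulo this space, its local checks are therefore a homogeneous $\cB'$-linear system in $c_{F\cap W_j}$. Modulo the maximal ideal of $\cB'$, we have $\Theta_j=0$ and $\bG=H'$, and the system consists of $M$ copies of the block of \eqref{eq:core} that belongs to $j$. By $(*)$, $c_{F\cap W_j}=0$.

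\emph{Step 2: contributions of type II.} For the same $j$, let $\tau_j\in V^{s'}$ be the contribution of $W_j$ to the global checks of $\bH'$. Only helper columns contribute, and there the global rows of $\bH'$ and $\bG$ agree. Since $\cB\otimes J_j$ is a $\cB$-module, the entries of $\tau_j$ lie in it. The local checks of $\bH'$ say that $-\Theta_j\tau_j$ equals the local rows of $\bG$ applied to the helper symbols. So the entries of $\Theta_j\tau_j$ also lie in $\cB\otimes J_j$. Now pass to
\begin{equation*}
\widehat K(\lambda_j)/\widehat K(\alpha)=\cB\otimes\big(K(\lambda_j)/K(\alpha)\big)\otimes V_z .
\end{equation*}
The image of $\cB\otimes J_j$ is obtained by replacing $V_z$ with $K'_j$. By Lemma~\ref{lem:deliver}, the image of $\tau_j$ is zero, i.e., $\tau_j\in\widehat K(\alpha)^{s'}$.

\emph{Step 3: failed nodes of type I.} The helper symbols in a group $j$ of type I lie in $\widehat K(\lambda_j)\subseteq\widehat K(\alpha)$. Take the local checks of these groups modulo $\widehat K(\lambda_j)$, and the global checks modulo $\widehat K(\alpha)$. By Step~2, they form a homogeneous system in the failed symbols of type I alone. Modulo the maximal ideal of $\cB'$, it consists of $M$ copies of the remaining block of \eqref{eq:core}. By $(*)$, these symbols vanish too.

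\emph{Ad (i):} If $F\cup R\subseteq W_j$ with $|F|=h$ and $|R|=d\geq m$, then $s'=0$ and $\rho_j=h+d-m$. So $\beta_j=h/(h+d-m)$ is feasible in \eqref{eq:lp}. If instead $u_i\geq r$ for all $i$ and $d\geq N-s$, then all $\rho_i$ vanish and $s'=h+d-(N-s)$. So $\beta_1=\dots=\beta_\mu=h/s'$ is feasible. These are the MSR bandwidths.

\emph{Ad (ii):} The scheme and Lemma~\ref{lem:cut} give $B\geq\Bcut\geq B$.
\end{IEEEproof}

We now evaluate $B$ in the situation singled out in \cite{hpyw}. The optimum below is taken over all PMDS array codes with the given parameters and all repair schemes, and is normalized by $\ell$.

\begin{corollary}\label{cor:extreme}
Suppose that $r+1$ nodes of one group fail and all other nodes survive. If $n\geq r+s+1$, the optimal bandwidth for restoring one prescribed failed node is
\begin{equation*}
\frac{m-1}{s}+\frac{(\mu-1)n}{r+s}.
\end{equation*}
If $n\geq2r+s+1$, the optimal bandwidth for restoring all of them is the smaller of
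\begin{equation*}
m-1+\frac{(\mu-1)n}{r+s}\quad\text{and}\quad\frac{r+1}{r+s}\Big(m-1+\frac{(\mu-1)ns}{r+s}\Big).
\end{equation*}
\end{corollary}
\begin{IEEEproof}
Let the failures be in $W_1$. In both cases $s'=s$, $d_1=m-1$, and $\rho_j=r$ for $j\neq1$. In the first case the other $r$ failed nodes are idle, so $\rho_1=0$, and \eqref{eq:lp} reads $s\beta_1\geq1$ and $(r+s)\beta_j\geq1$. In the second case $\rho_1=r$, and \eqref{eq:lp} reads $(r+s)\beta_1\geq r+1$ and $(r+s)\beta_j\geq r+1-r\beta_1$. The least cost is then an affine function of $\beta_1\in[\frac{r+1}{r+s},1]$, and the two expressions are its values at the endpoints. The assumptions on $n$ give \eqref{eq:enough}.
\end{IEEEproof}

\section{Parameters for Which the Cut-Set Bound is Not Attainable}\label{sec:limit}

It is natural to expect that some PMDS code meets $\Bcut$ for all patterns, whatever the parameters. For linear repair this is false, regardless of the field and the subpacketization.

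\begin{theorem}\label{thm:limit}
Let $\mu=5$, $s=3$, $n=r+2$, and $r\geq40$. Every PMDS array code has a repairable pattern for which no linear scheme meets the cut-set bound.
\end{theorem}
\begin{IEEEproof}
For distinct nodes $f,j$ of one group, consider the pattern in which $f$ fails and the helpers are $j$ and all nodes of the other four groups.

We first bound $\Bcut$. The right side of \eqref{eq:cut} is $1$ if $x(U\cup T)\geq3$, and $0$ otherwise. In the former case, $T$ contains either $j$ and at least $r+2$ other helpers, or at least $2r+3$ helpers other than $j$. So it is feasible to take $b_j=(r+1)/(2r+3)$ and $1/(2r+3)$ for all other helpers. Hence
\begin{equation}\label{eq:cutvalue}
\Bcut\leq\frac{5r+9}{2r+3}=\frac52+\frac{3}{4r+6}<\frac52+\frac1{54}.
\end{equation}

Suppose that all these patterns have linear schemes of bandwidth at most $(5/2+\varepsilon)\ell$. We show that $\varepsilon\geq1/54$. Divide the traffic of a scheme into five parts, one from $j$ and one from each other group. By \eqref{eq:cut}, any two parts sum to at least $\ell$. So any four sum to at least $2\ell$, and each part is at most $(1/2+\varepsilon)\ell$.

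Let $\cL_1,\dots,\cL_5$ be the local array codes, each of dimension $2\ell$. Consider the linear functionals on $\bigoplus_i\cL_i$ that vanish on $\cC$. They form a space of dimension $3\ell$. Let $Y_i$ be the subspace of those that also vanish on $\cL_i$. By Lemma~\ref{lem:support}, $\dim Y_i=\ell$ and $Y_a\cap Y_b=0$ for $a\neq b$.

The scheme for $f,j\in W_i$ gives an identity
\begin{equation*}
c_f-\Psi_jc_j-\sum_{k\notin W_i}\Psi_kc_k=0\quad\text{on }\cC,
\end{equation*}
where the rank of each $\Psi_k$ is at most the download from $k$. The coordinates of the left side span a space $X_{f,j}$ of functionals, of dimension $\ell$. For $a\neq i$, its restriction to $\cL_a$ has dimension at most $(1/2+\varepsilon)\ell$. So $\dim(X_{f,j}\cap Y_a)\geq(1/2-\varepsilon)\ell$, and for distinct $a,b\neq i$,
\begin{equation}\label{eq:near}
\dim X_{f,j}-\dim\big(X_{f,j}\cap(Y_a+Y_b)\big)\leq2\varepsilon\ell .
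\end{equation}

For $i=1,2,3$, pick two nodes $f,j\in W_i$ and put $X_i=X_{f,j}+X_{j,f}$. A word of $\cL_i$ killed by $X_i$ satisfies $c_f=\Psi_jc_j$ and is determined by $c_f$. Such words form a space of dimension at most $(1/2+\varepsilon)\ell$. Thus the restriction of $X_i$ to $\cL_i$ has dimension at least $(3/2-\varepsilon)\ell$.

On the other hand, apply \eqref{eq:near} with $a=i$ and $b=5$ to the $2(i-1)$ spaces that make up $X_1+\dots+X_{i-1}$. Since $Y_i$ restricts to zero, the restriction of this sum to $\cL_i$ has dimension at most $(1+4(i-1)\varepsilon)\ell$. Adding $X_2$ to $X_1$ therefore raises the dimension by at least $(1/2-5\varepsilon)\ell$, and adding $X_3$ raises it by at least $(1/2-9\varepsilon)\ell$. This gives
\begin{equation*}
\dim(X_1+X_2+X_3)\geq(5/2-15\varepsilon)\ell .
\end{equation*}
By \eqref{eq:near} with $a=4$ and $b=5$, the same dimension is at most $(2+12\varepsilon)\ell$. Hence $\varepsilon\geq1/54$, and the claim follows from \eqref{eq:cutvalue}.
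\end{IEEEproof}

\section{Discussion and Comparison}\label{sec:discussion}

Table~\ref{tab:comparison} compares the constructions with \eqref{eq:old}. Theorem~\ref{thm:samefield} improves the field size and the subpacketization together, and it inherits any future improvement of scalar PMDS codes. The optimal-access code of Theorem~\ref{thm:tensor} has the subpacketization of the optimal-access MSR codes of length $\mu n$ in \cite{yb2}. For fixed $s$ and $r=o(n)$, its exponent is asymptotically optimal by \eqref{eq:bvk}. The local codes in Construction~\ref{con:global} are not MSR; Construction~\ref{con:universal} has both properties.

\begin{table*}[t]
\centering
\caption{Globally MSR PMDS codes, with $m=n-r$ and $N=\mu m$. In the first two rows, $q_0$ is any prime power with $q_0\geq n-1$ and $q_0\geq\max\{n,\mu+1\}$, respectively.}
\label{tab:comparison}
\renewcommand{\arraystretch}{1.4}
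\begin{tabular}{l|l|l|l}
Construction & Subpacketization & Field size & Further properties\\\hline
Holzbaur \emph{et al.} \cite{hpyw} & $\approx q_0^{N(m+s-1)}$ & $q_0^{\mu(m+s-1)}$ & \\\hline
Theorem~\ref{thm:samefield} & $s^N$ & $q_0^{\min\{s,m\}}$ & explicit, given the scalar code\\
Theorem~\ref{thm:tensor} & $s^{\lceil\mu n/(s+1)\rceil}$ & $(\mu n)^{O(1)}$ for fixed $r,s$ & \\
Theorem~\ref{thm:tensor} & $s^{\lceil\mu n/s\rceil}$ & $(\mu n)^{O(1)}$ for fixed $r,s$ & optimal access\\
Theorem~\ref{thm:exterior} & $\leq(\mathrm{e}s)^{2\lceil N/s\rceil}$ & sufficiently large & \\
Theorem~\ref{thm:main} & $\mu^{O(\mu n)}$ for fixed $r,s$ & sufficiently large & locally MSR; optimal for all patterns if $n\geq2(r+s)$
\end{tabular}
\end{table*}

As an example, take $\mu=4$, $n=12$, and $r=s=2$. The code of \cite{hpyw} has field size $11^{44}$ and $\ell\approx11^{440}$. Theorem~\ref{thm:samefield} gives field size $13^2$ and $\ell=2^{40}$, and Theorem~\ref{thm:tensor} gives $\ell=2^{16}$ over a larger field.

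Now let three nodes of one group fail. Globally MSR repair restores one of them with bandwidth $19.5\,\ell$. It restores all three with bandwidth $24\,\ell$ when followed by a local repair. By Corollary~\ref{cor:extreme}, the optimal values are $13.5\,\ell$ and $18\,\ell$.

\section{Conclusion}

We have shown that global regeneration requires no larger field than a scalar PMDS code, and that its optimal subpacketization is $2^{\Theta(\mu(n-r))}$ for fixed $s\geq2$. We have also determined the optimal repair bandwidth of PMDS codes for all patterns when $n\geq2(r+s)$, and shown that one code attains it for all of them.

Three questions remain open. The bounds in Corollary~\ref{cor:sub} differ by a factor of order $\log s$, as do the known bounds for MSR codes \cite{ag}. For $n<2(r+s)$, we have not determined the optimal bandwidth of the patterns that violate \eqref{eq:enough}; Theorem~\ref{thm:limit} shows that the cut-set bound is not always the answer for linear repair. Finally, Construction~\ref{con:universal} is an existence result. We have not bounded its field size, and its subpacketization is probably far from the least possible.

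\begin{thebibliography}{99}
\bibitem{hpyw} L.~Holzbaur, S.~Puchinger, E.~Yaakobi, and A.~Wachter-Zeh, ``Partial MDS codes with regeneration,'' arXiv:2009.07643, 2020.
\bibitem{dimakis} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{cadambe} V.~R. Cadambe, S.~A. Jafar, H.~Maleki, K.~Ramchandran, and C.~Suh, ``Asymptotic interference alignment for optimal repair of MDS codes in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{blaum} M.~Blaum, J.~L. Hafner, and S.~Hetzler, ``Partial-MDS codes and their application to RAID type of architectures,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{gopalan} P.~Gopalan, C.~Huang, B.~Jenkins, and S.~Yekhanin, ``Explicit maximally recoverable codes with locality,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
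\bibitem{rawat} A.~S. Rawat, O.~O. Koyluoglu, N.~Silberstein, and S.~Vishwanath, ``Optimal locally repairable and secure codes for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{li} J.~Li, X.~Tang, H.~Hou, Y.~S. Han, B.~Bai, and G.~Zhang, ``PMDS array codes with small sub-packetization, small repair bandwidth/rebuilding access,'' arXiv:2211.06654, 2022.
\bibitem{caiTB} H.~Cai, Y.~Miao, M.~Schwartz, and X.~Tang, ``Repairing schemes for Tamo-Barg codes,'' arXiv:2312.12803, 2023.
\bibitem{yb1} M.~Ye and A.~Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{yb2} M.~Ye and A.~Barg, ``Explicit constructions of optimal-access MDS codes with nearly optimal sub-packetization,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{lwhy} G.~Li, N.~Wang, S.~Hu, and M.~Ye, ``MSR codes with linear field size and smallest sub-packetization for any number of helper nodes,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.
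\bibitem{gg} S.~Gopi and V.~Guruswami, ``Improved maximally recoverable LRCs using skew polynomials,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{mpk} U.~Mart\'inez-Pe\~nas and F.~R. Kschischang, ``Universal and dynamic locally repairable codes with maximal recoverability via sum-rank codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
\bibitem{caiMR} H.~Cai, Y.~Miao, M.~Schwartz, and X.~Tang, ``A construction of maximally recoverable codes with order-optimal field size,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{ag} O.~Alrabiah and V.~Guruswami, ``An exponential lower bound on the sub-packetization of minimum storage regenerating codes,'' arXiv:1901.05112.
\bibitem{bvk} S.~B. Balaji, M.~Vajha, and P.~V. Kumar, ``On lower bounds on sub-packetization level of MSR codes and on the structure of optimal-access MSR codes achieving the bound,'' arXiv:1710.05876.
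\bibitem{wtb} Z.~Wang, I.~Tamo, and J.~Bruck, ``Long MDS codes for optimal repair bandwidth,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2012.
\bibitem{dlw} I.~Duursma, X.~Li, and H.-P. Wang, ``Multilinear algebra for distributed storage,'' arXiv:2006.08911, 2020.
\bibitem{cascade} M.~Elyasi and S.~Mohajer, ``Cascade codes for distributed storage systems,'' arXiv:1901.00911, 2019.
\bibitem{dw} I.~Duursma and H.-P. Wang, ``Multilinear algebra for minimum storage regenerating codes,'' arXiv:2006.16998, 2020.
\bibitem{wang26} K.~Wang, W.~Ma, Z.~Li, Y.~Zhang, X.~Li, and G.~Luo, ``MSR codes with polynomial subpacketization via symmetric algebra and multivariate interpolation,'' arXiv:2611.37207, 2026.
\bibitem{tyb} I.~Tamo, M.~Ye, and A.~Barg, ``The repair problem for Reed--Solomon codes: Optimal repair of single and multiple erasures with almost optimal node size,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
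\bibitem{hesselink} W.~Hesselink, ``Singularities in the nilpotent scheme of a classical group,'' \emph{Trans. Amer. Math. Soc.}, vol.~222, 1976.
\bibitem{piggy} K.~V. Rashmi, N.~B. Shah, and K.~Ramchandran, ``A piggybacking design framework for read- and download-efficient distributed storage codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\end{thebibliography}

\end{document}
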